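\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ci}{\mathcal I}
\newcommand{\cm}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{On a problem of Stein and Szab\'o}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein and Szab\'o asked for the largest $L=L(m,n)$ such that every $m\times n$ array in which no symbol occurs more than $L$ times has a transversal. Akbari, Etesami, Mahini and Sharifi proved that $L(m,n)=\lfloor\frac{mn-1}{m-1}\rfloor$ for $n\ge 2m^3$. Using a topological version of Hall's theorem we show that for $m\ge4$ this formula holds for all $n\ge m^2-3m+4$, and that this threshold is sharp. For large $m$ and $n\ge m^{1+\eps}$ we show that $L(m,n)$ is within $2$ of $\lfloor\frac{mn}{m-1}\rfloor-\lfloor\frac{\ln m}{\ln(n/m)}\rfloor$, with equality outside an explicit set of borderline values of $n$. We also determine, up to a polylogarithmic factor, the shapes for which Stein's conjecture $L(m,n)\ge n$ is true.
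\end{abstract}

\section{Introduction}

An $m\times n$ \emph{array} has $m$ rows and $n$ columns, where $2\le m\le n$, and one symbol in each cell. A set of cells with no repeated row, column or symbol is a \emph{partial transversal}, and it is a \emph{transversal} if it has $m$ cells. One of the conjectures made by Stein \cite{stein} in 1975 is the following (see \cite{bpw} for the whole list).

\begin{conjecture}\label{conj:stein}
If $m<n$, then every $m\times n$ array in which no symbol occurs more than $n$ times has a transversal.
\end{conjecture}

Examples of Parker (see \cite{stein2,ss}) and Drisko \cite{drisko} show that this fails for $n\le 2m-2$. They leave open how long an array has to be for the conjecture to hold. More generally, Stein \cite{stein2} and Stein and Szab\'o \cite{ss} studied the following problem.

\begin{problem}\label{prob}
Determine the largest integer $L(m,n)$ such that every $m\times n$ array in which no symbol occurs more than $L(m,n)$ times has a transversal.
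\end{problem}

An array with only $m-1$ symbols has no transversal, and so
\begin{equation}\label{trivial}
L(m,n)\le\floor{\frac{mn-1}{m-1}}.
\end{equation}
Equality holds for $m=2$, $n\ge3$ and for $m=3$, $n\ge5$ \cite{stein2,ss}. For general $m$, the best result that we know of is due to Akbari, Etesami, Mahini and Sharifi \cite{aems}:

\begin{theorem}\label{thm:aems}
Equality holds in \eqref{trivial} if $n\ge 2m^3$.
\end{theorem}

Most later work concerns squares. There the basic bound is that of Erd\H os and Spencer \cite{es}, $L(n,n)\ge\lfloor (n-1)/16\rfloor$. For squares in which every symbol occurs $n$ times, Pokrovskiy and Sudakov \cite{ps} showed that a largest partial transversal may miss $\Omega(\log n)$ rows. Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{cchmp} improved this to $\Omega(\sqrt n)$, and proved that it misses at most $n^{1-\Omega(1)}$ rows.

In this paper we replace $2m^3$ by $m^2-3m+4$, which is best possible for every $m\ge 4$. Below this threshold a correction term appears. For fixed $\eps>0$, large $m$ and $n\ge m^{1+\eps}$ we prove that
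\begin{equation}\label{formula}
L(m,n)=\floor{\frac{mn}{m-1}}-\floor{\frac{\ln m}{\ln (n/m)}}
\end{equation}
up to an error of at most $2$. There is no error unless $n/m$ is within a polylogarithmic factor of some $m^{1/h}$ with $h$ an integer, or $n/(m-1)$ is within $1/\ln m$ of an integer. We also show that, for large $m$, Conjecture \ref{conj:stein} is true for $n\ge 3m\ln^{12}m$ and false for $n\le m\ln m/(15\ln\ln m)$. For $n<m\ln^{12}m$ we obtain only upper bounds on $L(m,n)$, so Problem \ref{prob} remains open for nearly square arrays.

\section{Wasted cells in long arrays}\label{sec:waste}

The examples with $n=2m-2$ are extremal for a theorem of Drisko \cite{drisko}:

\begin{theorem}
If $n\ge 2m-1$ and no symbol is repeated within a column, then the array has a transversal.
\end{theorem}

This suggests that $2m-1$ columns should also suffice in Conjecture \ref{conj:stein}. Aharoni, Berger, Kotlar and Ziv \cite{abkz2} made a more general conjecture.

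\begin{conjecture}\label{conj:abkz}
Let $H$ be a $3$-partite $3$-uniform hypergraph without repeated edges, with sides $A,B,C$. If $|A|=2m-1$, the degrees in $A$ are at least $m$, and the degrees in $B\cup C$ are at most $2m-1$, then $H$ has a matching of size $m$.
\end{conjecture}

Taking $A,B,C$ to be the columns, rows and symbols, this would give $L(m,2m-1)\ge 2m-1$. We shall see that this is false for large $m$.

The reason is that an array may contain cells that no transversal can use. Let $m\ge3$ and $n=m^2-3m+3$, so that
\[
\frac{mn-1}{m-1}=(m-1)^2=m+n-2 .
\]
Put a symbol $z$ in the cell $(1,1)$, and a symbol $y$ in the other $m+n-2$ cells of the first row and column. Share the remaining $(m-2)(m-1)^2$ cells equally among $m-2$ further symbols. A transversal would have to use all $m$ symbols, but it cannot use both $y$ and $z$. Hence:

\begin{observation}\label{obs:sharp}
The inequality \eqref{trivial} is strict for $n=m^2-3m+3$, $m\ge 3$.
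\end{observation}

Symbols confined to a cross of rows and columns are also the main ingredient of the examples in \cite{ps,cchmp}. Here the cross wastes a single cell. Wasting $hm$ cells lowers the bound \eqref{trivial} by about $h$, and the meaning of \eqref{formula} is that one can waste about $\lfloor \ln m/\ln(n/m)\rfloor$ cells per row, and no more.

\section{Tools from topology and probability}

For a simplicial complex $\mathcal C$ let $\eta(\mathcal C)$ be the least $i\ge0$ with $\tilde H_{i-1}(\mathcal C;\mathbb Q)\ne0$, and let $\eta(\mathcal C)=\infty$ if there is no such $i$. In particular $\eta(\mathcal C)\ge1$ whenever $\mathcal C$ has a vertex. We write $\ci(G)$ for the independence complex of a graph $G$. For a set $F$ of edges, $\cm(F)$ is the complex of matchings in $F$, that is, the independence complex of its line graph.

We use the topological Hall theorem of Aharoni and Haxell \cite{ah} and Meshulam \cite{me}, in its deficiency form (see \cite{abkz1,abkz2}).

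\begin{theorem}\label{thm:hall}
Let $V_1,\dots,V_s$ be a partition of $V(G)$, and let $d\ge0$ be an integer. If $\eta(\ci(G[\bigcup_{i\in I}V_i]))\ge|I|-d$ for all $I\subseteq[s]$, then $G$ has an independent set of size $s-d$ with at most one vertex in each $V_i$.
\end{theorem}

For an edge $uv$ of $G$, \emph{deleting} $uv$ gives the graph $G-uv$. \emph{Exploding} it gives the graph $G*uv$, in which $u$, $v$ and all their neighbours have been removed. The next bound is due to Meshulam \cite{me}; see also \cite{adba}.

\begin{theorem}\label{thm:game}
$\eta(\ci(G))\ge\min\{\eta(\ci(G-uv)),\ \eta(\ci(G*uv))+1\}$. If $G$ has an isolated vertex, then $\eta(\ci(G))=\infty$.
\end{theorem}

Following \cite{abz}, we regard this as a game in which we offer edges and an opponent deletes or explodes them. To prove $\eta(\ci(G))\ge j+1$ it suffices to give a list of offers with two properties: deleting all of them isolates a vertex, and the first explosion, whenever it occurs, leaves a graph whose independence complex has $\eta\ge j$.

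A subset of $[n]$ is \emph{$t$-random} if it contains each element independently with probability $t$. The probabilistic tool says that an event determined by a sparse random set is hardly affected by conditioning on a disjoint sparse random set. It is an instance of hypercontractivity in the sense of Ahlswede and G\'acs \cite{ag}. We include a proof, since we need the dependence on $t$.

\begin{lemma}\label{lem:hyper}
Let $0<t\le1/10$. Put each element of $[n]$, independently, in $X$ with probability $t$, in $Y$ with probability $t$, and in neither set otherwise. Let $E$ be an event that is conditionally independent of $X$ given $Y$, and let $\PP(E)\le\beta$, where $\beta>0$. Then for every $\eps>0$,
\[
\PP\big(\PP(E\mid X)>(1+\eps)\beta\big)\le \beta^{-1}(1+\eps)^{-1/(5t)} .
\]
\end{lemma}

\begin{proof}
Let $1/p=1-5t$. We claim that for non-negative functions $f,g$,
\begin{equation}\label{hyper}
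\EE f(X)g(Y)\le\|f\|_p\|g\|_p ,
\end{equation}
where the norms refer to a $t$-random set. Applying the case $n=1$ to one coordinate at a time, it suffices to treat $n=1$. We may assume $\EE f=\EE g=1$. Write $tf(\{1\})=t+u$ and $tg(\{1\})=t+v$. The left side of \eqref{hyper} equals $1-uv/(1-t)^2$. Both norms are at least $1$, so by symmetry we may assume $u>0>v\ge -t$.

Let $\mathrm{KL}(a\|b)$ be the relative entropy of Bernoulli distributions with means $a$ and $b$. By Taylor's theorem it is at least $(a-b)^2/(2\max(a,b))$. Jensen's inequality gives
\[
\ln\|f\|_p\ge(1-1/p)\,\EE f\ln f=5t\,\mathrm{KL}(t+u\|t),
\]
and similarly for $g$. Considering the cases $u\ge t$ and $u<t$ separately, we get
\[
\ln(\|f\|_p\|g\|_p)\ge 5t\left(\frac{u^2}{2(t+u)}+\frac{v^2}{2t}\right)\ge\frac54\,u|v|\ge\frac{u|v|}{(1-t)^2}.
\]
This proves \eqref{hyper}. Now let $f$ be the indicator of $\PP(E\mid X)>(1+\eps)\beta$, let $\alpha=\EE f$, and let $g=\PP(E\mid Y)$. Since $g\le1$, \eqref{hyper} gives $(1+\eps)\alpha\beta\le(\alpha\beta)^{1-5t}$, which is the assertion.
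\end{proof}

We can now state our main results. From here on $\ell=\ln m$, and ``large'' means larger than an absolute constant unless stated otherwise.

\begin{theorem}\label{thm:exact}
If $m\ge4$ and $n\ge m^2-3m+4$, then $L(m,n)=\floor{\frac{mn-1}{m-1}}$. This fails for $n=m^2-3m+3$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $m$ be large and let $h\ge1$ be an integer. If $m\le n\le m^{1+1/h}\ell^{-12}$, then
\[
L(m,n)<\max\left\{n,\ \frac{mn}{m-1}-h+\frac1\ell\right\}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $m$ be large and let $h$ be an integer with $1\le h\le\ell$. If $n\ge m^{1+1/(h+1)}\ell^{12}$, then
\[
L(m,n)\ge\floor{\frac{mn}{m-1}-h-\frac1\ell}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $m$ be large.
\begin{enumerate}
\item[(a)] If $m^{1/(h+1)}\ell^{12}\le n/m\le m^{1/h}\ell^{-12}$ for an integer $h\ge1$, and $n/(m-1)$ is at distance at least $1/\ell$ from the integers, then \eqref{formula} holds exactly.
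\item[(b)] If $\eps>0$, $m\ge m_0(\eps)$ and $n\ge m^{1+\eps}$, then the two sides of \eqref{formula} differ by at most $2$.
\item[(c)] Conjecture \ref{conj:stein} is true for $n\ge3m\ell^{12}$ and false for $m<n\le m\ell/(15\ln\ell)$. In particular Conjecture \ref{conj:abkz} is false.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $h_0=\lfloor\ell/\ln(n/m)\rfloor$. In (a) we have $h=h_0\le\ell$, and Theorems \ref{thm:upper} and \ref{thm:lower} give the same integer. For (b), note that $h_0\le1/\eps$. Apply Theorem \ref{thm:lower} with $h=h_0+1$, and Theorem \ref{thm:upper} with $h=h_0-1$; if $h_0\le1$, use \eqref{trivial} instead of the latter. For (c), apply Theorem \ref{thm:lower} with $h=\lfloor\ell\rfloor$ and Theorem \ref{thm:upper} with $h=\lfloor\ell/(13\ln\ell)\rfloor$.
\end{proof}

Identify the cells of the array with the edges of $K_{m,n}$. Theorem \ref{thm:exact} is a consequence of the following bound.

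\begin{theorem}\label{thm:eta}
Let $0\le j<m$ and $n\ge j(m+1-j)+1$. If $F\subseteq E(K_{m,n})$ and $|F|>j(m+n-j)$, then $\eta(\cm(F))\ge j+1$.
\end{theorem}

\section{Proof of Theorems \ref{thm:eta} and \ref{thm:exact}}

The strategy is taken from Aharoni, Berger, Kotlar and Ziv \cite{abkz1}: choose an edge at a vertex of minimal positive degree, make the offers at its two ends in turn, and keep track of the number of surviving edges.

\begin{proof}[Proof of Theorem \ref{thm:eta}]
We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$ and write $\phi=j(m+n-j)$. The hypothesis on $n$ gives
\begin{equation}\label{nlarge}
n>m\qquad\text{and}\qquad n-1>j(m-j).
\end{equation}
Let $c$ be a column whose degree $\delta$ in $F$ is positive and as small as possible. Choose $e=(r,c)\in F$, and let $\rho$ be the degree of the row $r$. By the choice of $c$ we have $|F|\ge\rho\delta$.

In the line graph of $F$, first offer all pairs $ef$ with $f$ in the row $r$, and then all pairs $ef$ with $f$ in the column $c$. Deleting all of them isolates $e$. Every offered pair contains $e$, so the first explosion leaves the line graph of some $F'\subseteq F$. We show that $F'$ satisfies the induction hypothesis for $j-1$. Note that $n-2\ge(j-1)(m+1-j)+1$, so the required bound on the number of columns holds in both cases below.

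\medskip\noindent\textbf{Case I:} $f=(r,c')$. The explosion removes the row $r$ and the columns $c,c'$. Thus $F'\subseteq E(K_{m-1,n-2})$ and $|F'|\ge|F|-(\rho+\delta+m-2)$. We need $|F'|>(j-1)(m+n-j-2)=\phi-(m+n+j-2)$, and so it suffices to prove
\begin{equation}\label{need}
|F|-\rho-\delta+n+j>\phi .
\end{equation}
This is clear if $\rho+\delta\le n+j$. Otherwise, since $\rho\le n$ and $\delta\le m<n$, the numbers $\rho-1$ and $\delta-1$ are both at least $j$, and their sum is at least $n+j-1$. Their product is therefore at least $j(n-1)$. Hence the left side of \eqref{need} is at least
\[
(\rho-1)(\delta-1)-1+n+j\ge jn+n-1,
\]
which exceeds $\phi$ by \eqref{nlarge}.

\medskip\noindent\textbf{Case II:} $f=(r',c)$. By now $e$ is no longer adjacent to the other edges of the row $r$, so the explosion removes only the row $r'$ and the column $c$. Thus $F'\subseteq E(K_{m-1,n-1})$ and
\[
|F'|>\phi-(m+n-1)=(j-1)(m+n-j-1),
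\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By \eqref{trivial} and Observation \ref{obs:sharp}, only the lower bound remains. Let $L=\floor{\frac{mn-1}{m-1}}$ and $W=mn-(m-1)L\ge1$. Since $n\ge(m-1)(m-2)+2$, we have $L\ge m+n-2$, and if equality holds then $W\ge2$. Checking $j=0$, $j=1$ and $j\ge2$ separately, we obtain
\[
jL+W>j(m+n-j)\qquad(0\le j<m).
\]
Also $n\ge(m+1)^2/4+1\ge j(m+1-j)+1$, because $m\ge4$.

Take an array in which no symbol occurs more than $L$ times. It has $s\ge m$ symbols. If $k<m$ of them are erased and $j=m-1-k$, then the set $F$ of remaining cells has size at least $mn-kL=jL+W$. By Theorem \ref{thm:eta}, $\eta(\cm(F))\ge m-k$. For $k\ge m$ this inequality is trivial. Theorem \ref{thm:hall}, applied to the line graph of $K_{m,n}$ with $d=s-m$, now gives a transversal.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

In this section and the next, digraphs may have parallel arcs, and their arcs are coloured by columns. A path is \emph{rainbow} if its colours are distinct.

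\begin{lemma}\label{lem:tree}
Let $q\ge0$ and $h,b\ge1$ be integers. Put $w_h=1$ and $w_i=(q+h)(b+q)^{h-1-i}$ for $0\le i<h$, and let $s=\sum_{i=0}^h b^iw_i$. If
\begin{equation}\label{capacity}
m\le n\le q(m-1)+hb^h\floor{\frac{m-1}{s}},
\end{equation}
then $L(m,n)<n+q$.
\end{lemma}

\begin{proof}
We build a digraph on the rows and an additional vertex $z$. Set aside one row $r_0$. Divide the other rows into $\lfloor(m-1)/s\rfloor$ blocks of size $s$ and some leftover rows. Partition each block into classes indexed by the nodes of a complete $b$-ary tree of depth $h$, a class at depth $i$ having $w_i$ rows. There are fewer than $n$ classes, so each class of positive depth can be given its own colour from $[n]$. The arcs are as follows.
\begin{enumerate}
\item If $C'$ is a child of $C$, each row of $C$ sends one arc to a row of $C'$. These arcs have the colour of $C'$, and their heads are spread evenly over $C'$.
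\item Each row at depth $h$ sends $h$ arcs to $z$. Their colours are those of the classes at depths $1,\dots,h$ on the branch leading to this row.
\item The row $r_0$ sends $b+q$ arcs to each row at depth $0$, and $q$ arcs to each leftover row. These arcs are not yet coloured.
\end{enumerate}
A row at depth less than $h$ has in-degree $b+q$ and out-degree $b$. A row at depth $h$ has in-degree $q+h$ and out-degree $h$. Thus in-degree exceeds out-degree by exactly $q$ at every row other than $r_0$, and the out-degree of $r_0$ is the right side of \eqref{capacity}.

The digraph is acyclic, so it splits into arc-disjoint paths starting at $r_0$, of which $q$ end at each other row. Keep $n$ of these paths, and give their first arcs $n$ different colours. Now the arcs leaving any vertex have distinct colours. Moreover, no path from $r_0$ to $z$ is rainbow: it descends a branch of one tree, and its last arc repeats one of the colours of that branch.

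Fill the cell $(u,j)$ with the head of the arc of colour $j$ leaving $u$ if there is such an arc, and with $u$ otherwise. The $m$ possible symbols are $z$ and the rows other than $r_0$. Each occurs at most $n+q$ times. A transversal would define a bijection from the rows to these symbols, and iterating it from $r_0$ would trace a rainbow path to $z$. So there is no transversal.
\end{proof}

Suppose now that $m\le n\le m^{1+1/h}\ell^{-12}$, which forces $h\le\ell$. Take
\[
q=\max\left\{0,\left\lceil\frac n{m-1}-h+\frac1\ell\right\rceil\right\},\qquad b=(q+h)\lceil\ell^4\rceil .
\]
Then $q+h\le2\ell n/m$, so $b\le3\ell^5n/m\le m^{1/h}\ell^{-6}$ and $b^h\le m\ell^{-6}$. Since $qh\le b$, we have $(1+q/b)^h<3$. Hence $b^iw_i\le3(q+h)b^{h-1}\le3b^h\ell^{-4}$ for $i<h$, and $s\le(1+3\ell^{-3})b^h$. It follows that
\[
hb^h\floor{\frac{m-1}s}\ge\frac{h(m-1-s)}{1+3\ell^{-3}}\ge h(m-1)(1-\ell^{-2})\ge(m-1)\left(h-\frac1\ell\right).
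\]
Thus \eqref{capacity} holds and $L(m,n)\le n+q-1$, which proves the theorem.\qed

\section{Proof of Theorem \ref{thm:lower}}

By Theorem \ref{thm:exact} we may assume $n\le m^2$. Write
\[
\lambda=\frac nm\ge m^{1/(h+1)}\ell^{12},\qquad W=(m-1)\left(h+\frac1\ell\right),\qquad q=\frac{n-W}{m-1},\qquad \Lambda=n+q .
\]
Then $\Lambda=\frac{mn}{m-1}-h-\frac1\ell$. Fix an array in which no symbol occurs more than $\Lambda$ times. We shall use the estimates
\[
\frac q\Lambda\ge\frac1{2m},\qquad \frac qn\le\frac1{m-1},\qquad \frac1{2m}\le\frac Wn\le2\ell^{-11}.
\]
Put $\gamma=\ell^{-3}$ and $t=\ell^6/\lambda\le\ell^{-6}$.

For sets $I$ of rows, $T$ of symbols and $X$ of columns, let $d_X(I,T)$ be the number of cells whose row is in $I$, whose symbol is not in $T$, and whose column is not in $X$. Call $X$ \emph{harmless} if the following hold whenever $k=|I|-|T|\ge1$:
\begin{enumerate}
\item[(H1)] $d_X(I,T)\ge(1-2\gamma)W$;
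\item[(H2)] $d_X(I,T)\ge n/\ell^5$ if $|I|\le(1-\gamma)m$;
\item[(H3)] $d_X(I,T)\ge kn/\ell^2$ if $k\ge2$.
\end{enumerate}
Subsets of harmless sets are harmless. We first show that a sparse random set of columns is harmless. We then show that a partial transversal with a harmless set of columns can be enlarged, and that until the last step sparse random sets of columns suffice for this.

\subsection*{Random sets of columns are harmless}

\begin{lemma}\label{lem:harmless}
A $t$-random set of columns is harmless with probability $1-o(1)$.
\end{lemma}

There are too many pairs $(I,T)$ for a union bound. Instead we construct one random assignment of symbols to rows, which certifies all the inequalities at once. It is a variant of the random walk algorithm of Goel, Kapralov and Khanna \cite{gkk}.

Let $M$ be a set of $m-k$ cells with distinct rows and distinct symbols, where $k\ge1$. Columns may repeat. A \emph{walk} from $M$ starts at a uniformly random row missed by $M$. A step from the row $u$ consists of drawing a uniformly random column $j$ and reading the symbol $y$ in the cell $(u,j)$. If $y$ does not occur in $M$, the walk \emph{succeeds} and stops. Otherwise it \emph{dies at $y$} with probability $q/\Lambda$, and with the remaining probability $n/\Lambda$ it moves to the row that holds $y$ in $M$.

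\begin{observation}\label{obs:walk}
The expected number of times that a given cell is read is at most $1/(kn)$. The walk dies at a given symbol with probability at most $q/(kn)$. It succeeds with probability at least $1/2$ if $k\ge2$, and at least $W/n$ if $k=1$.
\end{observation}

\begin{proof}
Let $v_i(u)$ be the expected number of steps taken from $u$ among the first $i$ steps. We show by induction on $i$ that $v_i(u)\le1/k$. A row missed by $M$ can only be visited at the start. If $u$ holds $y$, then summing over the cells containing $y$ gives $v_{i+1}(u)\le\Lambda\cdot\frac1{kn}\cdot\frac n\Lambda=\frac1k$. This proves the first assertion, and the second follows by the same summation. The walk stops almost surely, and it dies with probability at most $(m-k)q/(kn)\le(1-W/n)/k$.
\end{proof}

When the walk stops, erase its loops. This leaves distinct rows $u_0,\dots,u_p$ and cells $x_0,\dots,x_p$ read in them, such that $u_0$ is missed by $M$, the row $u_{i+1}$ holds the symbol of $x_i$ for $i<p$, and $x_p$ is the last cell read. \emph{Switching} along the walk means replacing the cells of $M$ in the rows $u_1,\dots,u_p$ by $x_0,\dots,x_p$. The result has one more row than $M$. Its symbols are those of $M$ together with the symbol of $x_p$.

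\begin{proof}[Proof of Lemma \ref{lem:harmless}]
Consider the following experiment. In its first part, start with $M=\emptyset$ and run walks, switching after each successful one, until a set $M_0$ of size $m-1$ is reached. For each $k\ge2$ the expected number of walks is at most $2$. So a given cell is read at most $\sum_{k=2}^m2/(kn)\le2\ell/n$ times in expectation, and the expected number of steps is at most $2m\ell$.

In the second part, run one walk from $M_0$, and switch whether or not it succeeds. This gives a set $\sigma$ with one cell in each row. Let $Q_y$ be the event that the last walk dies at $y$. The symbols of $\sigma$ are distinct, except that $y$ occurs twice on $Q_y$. Using an additional coin, choose an event $B$ which implies that the last walk succeeds, and whose conditional probability given the first part is exactly $W/n$.

Regard the columns drawn as the initial terms of an infinite sequence of independent uniform columns. Let $\xi$ be an independent binomial variable with parameters $n,t$, and let $Y$ consist of the first $\xi$ distinct terms of the sequence. Then $Y$ is $t$-random. Let $G$ be the event that all columns drawn in the experiment lie in $Y$.

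Put $N=tn/4=m\ell^6/4$. The event $G$ holds if each part takes at most $N$ steps and $\xi\ge2N$. The first part is longer than $N$ with probability at most $8\ell^{-5}$. The second part is longer than $N$ with probability at most $(1-\frac1{2m})^{N-1}$, and $\PP(\xi<2N)\le\exp(-tn/8)$. The last two probabilities add up to less than $m^{-3}$. With $\eps=\ell^{-4}$ we therefore have, for every cell $x$ and symbol $y$,
\begin{equation}\label{events}
\begin{gathered}
\PP(x\in\sigma)\le\frac{3\ell}n,\qquad \PP(Q_y)\le\frac1{m-1},\qquad \PP(\overline G)\le\eps,\\
\PP(B\cap\{x\in\sigma\})\le\frac{1+\eps}n,\qquad \PP(B\cap G)\le\frac Wn .
\end{gathered}
\end{equation}
For the fourth bound, $x\in\sigma$ requires that $x\in M_0$ or that the last walk reads $x$, so the probability is at most $\frac{2\ell}n\cdot\frac Wn+\frac1n$. In the other direction,
\begin{equation}\label{Blower}
\PP(B\cap G)\ge(1-8\ell^{-5})\frac Wn-m^{-3}\ge(1-\eps)\frac Wn .
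\end{equation}

Now form $X$ by taking each column outside $Y$ independently with probability $t/(1-t)$. Then $X$ is $t$-random, and Lemma \ref{lem:hyper} applies to each of the $O(m^3)$ events in \eqref{events}. The bounds in \eqref{events} are all at least $m^{-2}$. Hence, apart from a set of values of $X$ of probability $O(m^5\exp(-\ell^2/10))$, they all remain true conditionally on $X$ after multiplication by $1+\eps$.

In particular, the variable $\zeta=\PP(B\cap G\mid X)\,n/W$ is at most $1+\eps$ outside this set, and it never exceeds $2m$. By \eqref{Blower}, $\EE\zeta\ge1-\eps$. It follows that $\PP(\zeta<1-\gamma)\le3\eps/\gamma=o(1)$.

Fix $X$ for which the conditional bounds hold and $\zeta\ge1-\gamma$. Let $k=|I|-|T|\ge1$ and $d=d_X(I,T)$. On $G$ the set $\sigma$ avoids the columns of $X$. It then contains at least $k-1$ of the cells counted by $d$, and at least one of them unless $Q_y$ holds for some $y\in T$. Considering the event $B\cap G$ gives
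\[
(1-\gamma)\frac Wn\le d\,\frac{(1+\eps)^2}{n},
\]
which implies (H1). If $|I|\le(1-\gamma)m$, then $|T|\le(1-\gamma)(m-1)$, so
\[
\frac{4\ell d}n\ge\PP\Big(G\setminus\bigcup_{y\in T}Q_y\Bigm|X\Big)\ge1-(1+\eps)\eps-(1+\eps)(1-\gamma)\ge\frac\gamma2,
\]
which implies (H2). Finally $4\ell d/n\ge(k-1)\PP(G\mid X)\ge(k-1)/2$, which implies (H3).
\end{proof}

\subsection*{Rainbow augmenting paths}

Let $M$ be a partial transversal of size $m-k$, $k\ge1$, whose set $X$ of columns is harmless. Define a digraph on the set $V$ of rows and an additional vertex $z$. Every cell $(u,j)$ with $j\notin X$ gives an arc of colour $j$ leaving $u$. Its head is the row that holds the symbol of $(u,j)$ in $M$, or $z$ if there is no such row. The \emph{sources} are the $k$ rows missed by $M$. An \emph{augmenting path} is a rainbow path from a source to $z$. Switching along such a path gives a partial transversal of size $m-k+1$.

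If $S\subseteq V$ contains no source, call an arc from $V\setminus S$ to $S\cup\{z\}$ \emph{crossing}, and let $c(S)$ be the number of crossing arcs. Let $I=V\setminus S$, and let $T$ be the set of symbols held by the rows of $I$. Then
\begin{equation}\label{cut}
c(S)=d_X(I,T)\qquad\text{and}\qquad |I|-|T|=k .
\end{equation}

We expose the colours gradually and at random, as in the work on rainbow cycles in \cite{tomon,abszz}. Give the columns independent uniform labels in $[0,1]$, and let $Z_\tau$ be the set of columns with label at most $\tau$. Let $R_\tau$ be the set of vertices that can be reached from a source by a rainbow path with colours in $Z_\tau$; it includes the sources. For $S\subseteq V$ and $m^{-2}\le\theta\le\frac1{2m}$ define
\[
p_S(\tau)=\PP\big(R_\tau\cap(S\cup\{z\})\ne\emptyset\big),\qquad g_\theta(\tau)=\max_{S\subseteq V}\big(\theta|S|-p_S(\tau)\big).
\]
A set attaining the maximum is \emph{tight}. Each $p_S$ is a non-decreasing polynomial on $[0,1]$. So $g_\theta$ is continuous, non-increasing and at most $1/2$. For all but finitely many $\tau$ it is differentiable, and then $g_\theta'=-p_S'$ for every tight $S$.

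We shall only consider $\tau\le \mathrm e^{-3}$ with $p_\emptyset(\tau)<1/2$. For such $\tau$ we have $g_\theta(\tau)>-1/2$, and hence a tight set contains no source.

\begin{observation}\label{obs:flow}
Given events $A_u$, $u\in U$, there are disjoint events $E_u\subseteq A_u$ with $\PP(E_u)\le\theta$ and
\[
\sum_{u\in U}\PP(E_u)=\min_{U'\subseteq U}\Big(\theta|U\setminus U'|+\PP\big(\textstyle\bigcup_{u\in U'}A_u\big)\Big).
\]
\end{observation}

This is the max-flow min-cut theorem, applied between $U$ and the atoms of the algebra generated by the events $A_u$. These atoms can be subdivided as needed, because the labels are continuous.

\begin{observation}\label{obs:fresh}
If $r\ge1$ is an integer and $\PP(E)\ge2\tau^r$, then all but at most $r-1$ columns $j$ satisfy $\PP(E\cap\{j\notin Z_\tau\})\ge\PP(E)/(2r)$.
\end{observation}

Indeed, $r$ exceptional columns would all lie in $Z_\tau$ with probability greater than $\PP(E)/2\ge\tau^r$.

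Let $S$ be tight. For $u\in V\setminus S$ let $A_u$ be the event that $R_\tau$ contains $u$ and misses $S\cup\{z\}$. Suppose that $F_u\subseteq A_u$ are disjoint events, and denote an arc by its cell $(u,j)$. If $(u,j)$ is crossing, then on $F_u\cap\{j\notin Z_\tau\}$ the column $j$ is pivotal for reaching $S\cup\{z\}$. Arcs of the same colour have different tails, so the Margulis--Russo formula (see \cite[Section 2.4]{grimmett}) gives
\begin{equation}\label{russo}
p_S'(\tau)\ge\sum_{(u,j)\text{ crossing}}\PP(F_u\cap\{j\notin Z_\tau\}).
\end{equation}

By tightness, $\PP(\bigcup_{u\in U'}A_u)=p_{S\cup U'}(\tau)-p_S(\tau)\ge\theta|U'|$ for all $U'\subseteq V\setminus S$. So Observation \ref{obs:flow} gives disjoint events $E_u\subseteq A_u$, each of probability exactly $\theta$. By Observation \ref{obs:fresh} with $r=\lceil\ell\rceil$,
\begin{equation}\label{typical}
\PP(E_u\cap\{j\notin Z_\tau\})\ge\frac\theta{3\ell}\qquad\text{for all but at most $\ell$ columns $j$.}
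\end{equation}
Together with \eqref{russo} this shows that
\begin{equation}\label{drift}
p_S'(\tau)\ge\frac{\theta\,c(S)}{6\ell}\qquad\text{if $S$ is tight and $c(S)\ge2m\ell$.}
\end{equation}

\begin{lemma}\label{lem:early}
Let $k\ge2$ and $\tau_k=12\ell^3/(k\lambda)$. With probability at least $1/2$, a $\tau_k$-random set of columns contains the colours of an augmenting path.
\end{lemma}

\begin{proof}
Otherwise $p_\emptyset<1/2$ on $[0,\tau_k]$. Take $\theta=\frac1{2m}$. By \eqref{cut} and (H3), every tight set has $c(S)\ge kn/\ell^2\ge2m\ell$. So \eqref{drift} gives $-g_\theta'\ge1/\tau_k$ at all but finitely many points of this interval. Hence $g_\theta(\tau_k)\le-1/2$, a contradiction.
\end{proof}

For the last step, the loss of $\ell$ arcs per row in \eqref{typical} has to be reduced to $h$.

\begin{lemma}\label{lem:last}
If $k=1$, then there is an augmenting path.
\end{lemma}

\begin{proof}
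Suppose not. Then $p_\emptyset=0$, and all the functions $g_\theta$ are non-negative. Put
\[
\theta=\frac1{2m},\qquad\theta'=\gamma\theta,\qquad\tau_0=\frac{\ell^7}\lambda\le m^{-1/(h+1)}\ell^{-5}.
\]
We first claim that
\begin{equation}\label{phase1}
g_\theta(\tau_0)\le\gamma\theta m .
\end{equation}
If not, then throughout $[0,\tau_0]$ every tight set has more than $\gamma m$ rows. By (H2) it has $c(S)\ge n/\ell^5\ge2m\ell$. By \eqref{drift}, $g_\theta$ then decreases by at least $\tau_0\lambda/(12\ell^6)=\ell/12$ on this interval, which is impossible.

By \eqref{phase1} and Observation \ref{obs:flow}, there are disjoint events $J_u\subseteq\{u\in R_{\tau_0}\}$, $u\in V$, with
\[
\PP(J_u)\le\theta\qquad\text{and}\qquad\sum_{u\in V}\PP(J_u)\ge(1-\gamma)\theta m .
\]
Also, since $\theta'|S|-p_S\le\gamma(\theta|S|-p_S)$ for all $S$,
\begin{equation}\label{start}
g_{\theta'}(\tau_0)\le\gamma\theta'm .
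\end{equation}

Now let $\tau_0\le\tau\le \mathrm e^{-3}$, and let $S$ be tight for $\theta'$ and $\tau$. Since $g_{\theta'}(\tau)\ge0$, we have $p_S(\tau)\le\theta'm=\gamma\theta m$. Let $F_u=J_u\cap\{R_\tau\cap S=\emptyset\}$. These events are disjoint, and their probabilities add up to at least $(1-2\gamma)\theta m$. Call $u$ \emph{rich} if $\PP(F_u)\ge\theta/2$. All but at most $4\gamma m$ rows are rich. A rich row $u$ is not in $S$, and satisfies $F_u\subseteq A_u$.

For rich $u$ we have $\PP(F_u)\ge\frac1{4m}\ge2\tau_0^{h+1}$. By Observation \ref{obs:fresh}, applied to $\tau_0$ and $r=h+1$, all but at most $h$ columns $j$ satisfy
\[
\PP(F_u\cap\{j\notin Z_{\tau_0}\})\ge\frac\theta{4(h+1)}\ge\frac{\theta'}{3\ell}.
\]
If $(u,j)$ is crossing, then on $F_u\cap\{j\notin Z_{\tau_0}\}$ we even have $j\notin Z_\tau$. For otherwise a rainbow path to $u$ with colours in $Z_{\tau_0}$, followed by the arc $(u,j)$, would put a vertex of $S\cup\{z\}$ in $R_\tau$.

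Apply \eqref{russo} twice: once to the events $F_u$ of the rich rows, and once to the events $E_u$ (for the parameter $\theta'$) of the other rows of $V\setminus S$. Using \eqref{typical} for the latter and adding, we get
\[
2p_S'(\tau)\ge\frac{\theta'}{3\ell}\big(c(S)-hm-4\gamma m\ell\big).
\]
By \eqref{cut} and (H1), and since $h\le\ell$,
\[
c(S)\ge(1-2\gamma)(m-1)\left(h+\frac1\ell\right)=hm+\frac m\ell-O\!\left(\frac m{\ell^2}\right).
\]
Hence $p_S'(\tau)\ge\theta'm/(12\ell^2)$. The interval $[\tau_0,\mathrm e^{-3}]$ has length at least $1/30$, so $g_{\theta'}$ decreases on it by at least $\theta'm/(360\ell^2)>\gamma\theta'm$. By \eqref{start} it becomes negative, a contradiction.
\end{proof}

\subsection*{Completing the proof}

For each $k=m,m-1,\dots,2$ take $\lceil2\ell\rceil$ sets of columns that are $\tau_k$-random, all independent. Since $\lceil2\ell\rceil\sum_{k=2}^m\tau_k\le t$, their union can be coupled to lie in a $t$-random set. By Lemma \ref{lem:harmless} it is harmless with probability $1-o(1)$.

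Start with $M=\emptyset$ and go through the sets in this order. On reaching a set that belongs to $k$, do the following: if $|M|=m-k$ and the set contains the colours of an augmenting path for $M$, switch along such a path. At every moment $M$ depends only on the earlier sets, and its columns lie in their union.

By Lemma \ref{lem:early}, for each $k$, the probability that $M$ has size $m-k$ and harmless columns throughout the rounds belonging to $k$, and yet does not grow, is at most $2^{-2\ell}=o(1/m)$. So with probability $1-o(1)$ we end with a partial transversal of size $m-1$ whose set of columns is harmless. By Lemma \ref{lem:last} the array has a transversal.\qed

\end{document}
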